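# MAASS SHADOWS AND THE ITERATED LÉVY–MELLIN TRANSFORM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin and Marcolli expressed the Lévy–Mellin transform of an $SL(2,\mathbf Z)$-modular pseudo-measure through Hecke operators, and proposed an iterated version of it as a formal multiple Dirichlet series. We prove that the $n$-fold iterated transform is meromorphic on $\mathbf C^n$. This holds for every $n$, every subgroup of finite index and every rational segment, and for non-commutative pseudo-measures such as iterated Shimura integrals. The poles are controlled by the Selberg zeta function. For cusp forms of level one we show that the Hecke identity survives only for the fully symmetrized transform: every other linear combination of the $n!$ iterated transforms has infinitely many poles at Maass eigenvalues. In particular, the shuffle relations are the only multilinear relations among these transforms.

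## 0. Introduction

The Mellin transform of a cusp form is an integral along a geodesic in the upper half-plane. Manin and Marcolli found that the same Dirichlet series can be recovered on the real boundary ([MaMar1], Theorem 0.2.2; [MaMar2], Theorem 3.4). Using continued fractions, they attach to an $SL(2,\mathbf Z)$-modular pseudo-measure $\mu$ a Lévy function $L_\mu(z,s)$ on $[0,1/2]$, and prove the identity of formal Dirichlet series
$$
Z_+(s)Z_-(s)\int_0^{1/2}L_\mu(z,s)\,dz=\sum_{N\ge1}\frac{(T_N\mu)(\infty,0)}{N^s}. \tag{0.1}
$$
For a Hecke eigenform, each component of the integral is thus a multiple of its $L$-function divided by two Riemann zeta factors. In sec. 4.10 of [MaMar2] they propose to iterate the integral, and ask about the relations that the resulting multiple series might yield.

Later work treats two neighbouring problems. The first concerns a single integration. Manin extended (0.1) to Maass forms in [Ma2]. For iterated integrals of forms of weight two, the corresponding sums over cusps are governed by twisted Eisenstein series, which were continued in [CHO]; see also [MatRi], and [Pe] for the role of the discrete spectrum. The second problem is iteration along the geodesic $(i\infty,0)$, which gives meromorphic functions with finitely many polar hyperplanes ([Ma1], [Br], [Yo]). For iteration along the boundary we know of no earlier result on analytic continuation, even for two variables.

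This paper answers two questions.

(i) *What kind of function is the iterated Lévy–Mellin transform?*

Section 1 fixes the setting. In section 2 we prove that the transform is meromorphic on $\mathbf C^n$ (Theorem 2.2). Up to integer shifts, each polar hyperplane equates a sum of some of the variables $s_j$ to zero or to twice a zero of the Selberg zeta function. No congruence condition on the group and no commutativity is required.

The main tool is Mayer's operator ([May], [LewZa]), with twists as in [ChMay] and [FePo]. Its resolvent has been used for Dirichlet series in one variable in [BaVa], [LeeSun] and [BeDr]. Our observation is that the iterated integrals satisfy a triangular system of equations whose diagonal entries are Mayer operators in a single variable.

(ii) *How much of the identity (0.1) survives iteration?*

The sum over all $n!$ orders of integration obeys a Hecke identity for formal reasons. In sections 3 and 4 we prove that, for cusp forms of level one, no other linear combination does (Theorem 4.1 and Corollary 4.2). The obstruction is the Maass spectrum, which is absent from (0.1) but is carried by the Lévy function.

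We also show that the description of the poles cannot be reduced in either of two ways. Every non-real zero of the Selberg zeta function of $SL(2,\mathbf Z)$ produces a pole (Proposition 4.3), and sums of any number of variables occur (Proposition 4.4). We do not determine the complete polar divisor of a given transform.

## 1. Unipotent pseudo-measures and their transforms

**1.1. Conventions.** Put $G=GL(2,\mathbf Z)$ and $e(x)=e^{2\pi ix}$. Let $\Gamma\subset SL(2,\mathbf Z)$ have finite index. Replacing it by the intersection of its conjugates, we assume that $\Gamma$ is normal in $G$.

An action of $GL(2)$ on a finite-dimensional complex space is *algebraic* if its matrix coefficients are polynomials in the entries and $\det^{-1}$. The symbol $\sum^*_c$ denotes summation over $1\le c\le d$ with $\gcd(c,d)=1$, and $\bar c$ is an inverse of $c$ modulo $d$. A hyperplane is *polar* for a meromorphic function if it is a component of its polar set.

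**1.2. Definition.** *Let $R$ be a finite-dimensional unital $\mathbf C$-algebra with an algebraic action $r\mapsto g[r]$ of $GL(2)$ by automorphisms, and let $\mathfrak n$ be an invariant nilpotent two-sided ideal. A unipotent $\Gamma$-modular pseudo-measure is a map $J:\mathbf P^1(\mathbf Q)^2\to1+\mathfrak n$ such that*
$$
J_\beta^\gamma J_\alpha^\beta=J_\alpha^\gamma,\qquad J_{g\alpha}^{g\beta}=g[J_\alpha^\beta]\quad(g\in\Gamma).
$$

A commutative modular pseudo-measure $\mu$ with values in an algebraic representation $W$ is the case $R=\mathbf C\oplus W$, $W^2=0$, $J=1+\mu$. When speaking of $\mu$, we keep only the $W$-components of the objects below. The generating series of iterated integrals of cusp forms of arbitrary weights ([MaMar2], sec. 4.9), truncated at any length, is another example.

**1.3. The iterated transform.** Let $\mathcal M$ be the free monoid generated by the matrices $h_a=\begin{pmatrix}0&1\\1&a\end{pmatrix}$, $a\ge1$. For
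$$
g=h_{a_1}\cdots h_{a_m}=\begin{pmatrix}p'&p\\c&d\end{pmatrix}
$$
write $|g|=m$, $p_g=p$, $d_g=d$ and $I_g=g([0,1])$. The segment $I_g$ has length $1/(d(c+d))$. One of its ends is $p/d$, and $p\equiv\pm\bar c\pmod d$.

We have $c/d=g^\top(0)=[a_m,\dots,a_1]$. Hence each coprime pair $1\le c<d$ is the lower row of exactly one $g$ with $a_1\ge2$. Put $I_{c,d}=I_g\subset[0,1/2]$, and $I_{1,1}=[0,1/2]$. Following [MaMar2], (3.5), define
$$
C_J(c,d)=\begin{pmatrix}1&c\\0&d\end{pmatrix}^{-1}\!\big[J_\infty^{c/d}\big],\qquad
L_{J,d}={\sum_c}^*\,C_J(c,d)\frac{\chi_{I_{c,d}}}{|I_{c,d}|},\qquad
L_J(z,s)=\sum_{d\ge1}\frac{L_{J,d}(z)}{d^s}.
$$
Given $J_1,\dots,J_n$ and rational numbers $0\le\alpha<\beta\le1/2$, the *Lévy–Mellin transform of depth $n$* is
$$
LM_\alpha^\beta(s_1,\dots,s_n)=\int\limits_{\beta>z_1>\dots>z_n>\alpha}L_{J_1}(z_1,s_1)\otimes\dots\otimes L_{J_n}(z_n,s_n)\,dz_1\cdots dz_n. \tag{1.1}
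$$
We omit $\alpha,\beta$ when the segment is $[0,1/2]$. For a permutation $\sigma$, let $LM_\sigma$ be the integral of the same tensor over $1/2>z_{\sigma(1)}>\dots>z_{\sigma(n)}>0$.

**1.4. The Hecke identity.** Put
$$
Z_+(s)=\sum_{d\ge1}\operatorname{diag}(d^{-1},1)\,d^{-s},\qquad Z_-(s)=\sum_{d\ge1}\operatorname{diag}(1,d^{-1})\,d^{-s}.
$$
Let $(T_NJ)_\infty^0=\sum_\delta\delta^{-1}[J_\infty^{\delta(0)}]\in R$, where $\delta=\begin{pmatrix}a&b\\0&d\end{pmatrix}$, $ad=N$, $1\le b\le d$. With $Z_\pm(s_j)$ acting on the $j$-th tensor factor, we have
$$
\prod_{j=1}^nZ_+(s_j)Z_-(s_j)\cdot\sum_\sigma LM_\sigma=\bigotimes_{j=1}^n\ \sum_{N\ge1}\frac{(T_NJ_j)_\infty^0}{N^{s_j}}. \tag{1.2}
$$
Indeed, the simplices tile the cube, so it suffices to take $n=1$. There the argument of [MaMar2] applies: each $\delta$ is uniquely of the form $\begin{pmatrix}1&c\\0&d\end{pmatrix}\operatorname{diag}(d_2,d_1)$ with coprime $1\le c\le d$ and $d_1,d_2\ge1$.

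## 2. Meromorphic continuation

**2.1. Selberg zeta functions.** For a finite-dimensional representation $\rho$ of $SL(2,\mathbf Z)$ put
$$
Z(s,\rho)=\prod_\gamma\prod_{k\ge0}\det\big(1-\rho(\gamma)\lambda_\gamma^{-2s-2k}\big).
$$
Here $\gamma$ runs over the primitive conjugacy classes of trace $>2$, and $\lambda_\gamma$ is the larger eigenvalue. Let $Z_\Gamma(s)$ be this function for the regular representation of $SL(2,\mathbf Z)/\Gamma$. When $-1\in\Gamma$, it is the usual Selberg zeta function of $\Gamma$.

For a non-empty $A\subset\{1,\dots,n\}$ write $s_A=\sum_{j\in A}s_j$. Call a meromorphic function on $\mathbf C^n$ with values in a Banach space *admissible* if, after multiplication by finitely many factors
$$
Z_\Gamma\Big(\frac{s_A+m}{2}\Big),\qquad m\in\mathbf Z,
$$
it is holomorphic outside the hyperplanes $s_A\in\mathbf Z$. Sums and bounded multilinear operations preserve admissibility.

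**2.2. Theorem.** *Let $J_1,\dots,J_n$ be unipotent $\Gamma$-modular pseudo-measures, and let $0\le\alpha<\beta\le1/2$ be rational. Then (1.1) converges absolutely when all $\operatorname{Re}s_j$ are large, and extends to an admissible meromorphic function on $\mathbf C^n$.*

For $\Gamma=SL(2,\mathbf Z)$, the zeros of $Z_\Gamma$ outside $\frac12\mathbf Z$ are of two kinds. They are the numbers $\varrho/2$, with $\varrho$ a non-trivial zero of $\zeta$, and the numbers $\frac12\pm it$, with $\frac14+t^2$ a cuspidal Laplace eigenvalue. So on each polar hyperplane some $s_A$ is congruent modulo $\mathbf Z$ to $0$, $\varrho$ or $\pm2it$.

The proof requires three lemmas. A *quasi-polynomial* in $a$ is a linear combination of functions $\xi^aa^k$, with $\xi$ a root of unity and $k\ge0$ an integer.

**2.3. Lemma.** *For $J$ as in 1.2 there are a finite-dimensional representation $(\rho,V)$ of $G$, a vector $\Phi\in V$ and a linear map $\mathrm{ev}:V\to R$ such that*
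$$
J_\infty^{g(0)}=\mathrm{ev}(\rho(g)\Phi),\qquad
\operatorname{tr}\rho(g)=\operatorname{tr}_R(g)\operatorname{tr}_{\mathbf C[G/\Gamma]}(g). \tag{2.1}
$$
*The entries of $\rho(h_a)$ are quasi-polynomials in $a$, and $\|\rho(g^\top)\|\ll d_g^{O(1)}$ for $g\in\mathcal M$.*

**Proof.** By 1.2, the formula $\pi(\gamma)r=\gamma[r]\,J_\infty^{\gamma\infty}$ defines a representation of $\Gamma$ on $R$, and $J_\infty^{\gamma\beta}=\pi(\gamma)J_\infty^\beta$. Let $V$ be the space of maps $\phi:G\to R$ with $\phi(\gamma g)=\pi(\gamma)\phi(g)$. Let $G$ act by right translation, and let $\mathrm{ev}$ be evaluation at $1$. The vector $\Phi(g)=J_\infty^{g(0)}$ gives the first formula.

On the quotients $\mathfrak n^k/\mathfrak n^{k+1}$, the action $\pi$ agrees with the algebraic one. The formula for induced characters then gives the second assertion.

Applied to the powers of $\begin{pmatrix}1&1\\0&1\end{pmatrix}$, it shows that this matrix acts on $V$ with roots of unity as eigenvalues. Since $h_a=\begin{pmatrix}0&1\\1&0\end{pmatrix}\begin{pmatrix}1&a\\0&1\end{pmatrix}$, the entries of $\rho(h_a)$ are quasi-polynomials. The last bound follows from $d_g\ge a_1\cdots a_m$ and $d_g\ge2^{(m-1)/2}$. ∎

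Let $\mathcal B$ and $\mathcal B'$ be the Banach algebras of functions continuous on the discs $|x-1|\le3/2$ and $|x-1|\le5/4$ respectively, and holomorphic inside. On the larger disc $\operatorname{Re}(a+x)\ge1/2$, so $|h_ax-1|\le1$. Powers are taken with the principal branch.

**2.4. Lemma.** *Let $b\ge1$, and let $\theta_1,\dots,\theta_r$ be quasi-polynomials. The sum*
$$
\sum_{b\le a_1<\dots<a_r}\ \prod_{k=1}^r\theta_k(a_k)\,(a_k+x)^{-S_k}\,\phi_k(h_{a_k}x) \tag{2.2}
$$
*extends meromorphically to $(S_1,\dots,S_r)\in\mathbf C^r$, with values in the bounded $r$-linear maps $(\mathcal B')^r\to\mathcal B$. Its poles lie on the hyperplanes*
$$
S_k+\dots+S_r=m,\qquad m\in\mathbf Z,\quad m\le\sum_{l=k}^r(1+\deg\theta_l). \tag{2.3}
$$
*For $r=1$ the principal parts have finite rank.*

**Proof.** We use Euler–Maclaurin summation, as [AET] does for multiple zeta functions. Writing $a=(a+x)-x$ reduces the statement to the case $\theta_k(a)=\xi_k^a$.

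For a root of unity $\xi$ and $\operatorname{Re}y\ge1/2$, summation over residue classes expands $\sum_{m\ge1}\xi^m(m+y)^{-S}$ asymptotically in the powers $y^{-S-l}$, $l\ge-1$. The coefficient of $y^{1-S}$ is $\delta_{\xi,1}/(S-1)$. The other coefficients and the remainders are entire in $S$. Combining this with Taylor's formula for $\phi\in\mathcal B'$ at $0$, we obtain for every $M\ge1$
$$
\sum_{m\ge1}\frac{\xi^m}{(m+y)^S}\,\phi\Big(\frac1{m+y}\Big)=\sum_{l=-1}^{M-1}c_l(S,\phi)\,y^{-S-l}+O\big(\|\phi\|\,|y|^{-\operatorname{Re}S-M}\big). \tag{2.4}
$$
The remainder is holomorphic for $\operatorname{Re}S>-M$, and the bound is locally uniform there. The coefficient $c_l$ is linear in finitely many Taylor coefficients of $\phi$, and has at most a simple pole, at $S=-l$. In particular,
$$
c_{-1}(S,\phi)=\delta_{\xi,1}\,\frac{\phi(0)}{S-1}. \tag{2.5}
$$

For $r=1$, separate the term $a_1=b$ and take $y=b+x$. For $r>1$, sum over $a_r$ by (2.4) with $y=a_{r-1}+x$. The main terms are sums (2.2) with $r-1$ indices and last exponent $S_{r-1}+S_r+l$. The remainder gives a series that converges normally on any prescribed bounded set once $M$ is large. Induction on $r$ finishes the proof. ∎

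Let $(\rho_j,V_j)$ correspond to $J_j$ by Lemma 2.3, and let $(\rho_A,V_A)$ be their tensor product over $j\in A$. On $\mathcal B\otimes V_A^*$ consider the Mayer operator
$$
(\mathcal L_{S,A}\,\phi)(x)=\sum_{a\ge1}(a+x)^{-S}\,\phi(h_ax)\,\rho_A(h_a).
$$
The following lemma adapts the results of [May], [ChMay] and [FePo].

**2.5. Lemma.** *For $A\neq\emptyset$ and $m\in\mathbf Z$, the operator-valued function $(1-\mathcal L^2_{s_A+m,A})^{-1}$ is admissible.*

**Proof.** By Lemma 2.4, $\mathcal L=\mathcal L_{S,A}$ is meromorphic in $S$, with poles only at integers and principal parts of finite rank. It factors through the restriction $\mathcal B\to\mathcal B'$, so it is nuclear of order zero. By Fredholm theory [Gr], both $\det(1-\mathcal L^2)$ and $\det(1-\mathcal L^2)(1-\mathcal L^2)^{-1}$ are holomorphic for $S\notin\mathbf Z$.

For large $\operatorname{Re}S$, the trace formula for weighted composition operators gives
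$$
\operatorname{tr}\mathcal L^{2k}=\sum_{|g|=2k}\frac{\operatorname{tr}\rho_A(g)\,\lambda_g^{-S}}{1-\lambda_g^{-2}}.
$$
Each conjugacy class of trace $>2$ in $SL(2,\mathbf Z)$ contains a word of even length, unique up to even cyclic shifts [LewZa]. Therefore
$$
\det(1-\mathcal L^2)=Z(S/2,\rho_A).
$$
Since $\mathcal L^2$ involves only even words, the same computation applies to the regular representation of $SL(2,\mathbf Z)/\Gamma$. It shows that $Z_\Gamma(S/2)$ is holomorphic for $S\notin\mathbf Z$.

By (2.1), $\operatorname{tr}\rho_A(\gamma)$ is the regular character of $SL(2,\mathbf Z)/\Gamma$ multiplied by a Laurent polynomial in $\lambda_\gamma$ with non-negative integer coefficients. Hence $Z(S/2,\rho_A)$ is a finite product of factors $Z_\Gamma((S+m')/2)$, $m'\in\mathbf Z$.

At the integers we use the meromorphic Fredholm theorem [GoSi]: if $K(S)$ is a meromorphic family of compact operators with principal parts of finite rank, and $1-K(S)$ is invertible somewhere, then $(1-K(S))^{-1}$ is meromorphic. ∎

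**2.6. Proof of Theorem 2.2.**

*Step 1: an auxiliary variable.* The dual of $R_j$ has a basis of functionals $\ell_j$ satisfying $\ell_j(\operatorname{diag}(1,d^{-1})[r])=d^{k_j}\ell_j(r)$ with $k_j\in\mathbf Z$. Fix one for each $j$, and put
$$
\nu_j=s_j-k_j-2,\qquad \eta_j(x)=(1+x)\ \ell_j\circ\begin{pmatrix}1&-x\\0&1\end{pmatrix}\circ\mathrm{ev}_j .
$$
Thus $\eta_j$ is a polynomial with values in $V_j^*$. For irrational $z\in(0,1)$ and $|x-1|\le3/2$ define
$$
\Lambda_j(z;x)=\sum_{g\in\mathcal M}\chi_{I_g}(z)\,(p_gx+d_g)^{-\nu_j}\,\eta_j(g^\top x)\,\rho_j(g^\top)\in V_j^*.
$$
Since $\operatorname{Re}(p_gx+d_g)\ge d_g/2$, Lemma 2.3 gives absolute and uniform convergence for large $\operatorname{Re}s_j$.

We have
$$
\begin{pmatrix}1&c\\0&d\end{pmatrix}^{-1}=\operatorname{diag}(1,d^{-1})\begin{pmatrix}1&-c/d\\0&1\end{pmatrix},\qquad |I_g|^{-1}=d^2\Big(1+\frac cd\Big).
$$
Together with (2.1) this gives, for $z<1/2$,
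$$
\ell_j(L_{J_j}(z,s_j))=\Lambda_j(z;0)\Phi_j+\mathrm{const}. \tag{2.6}
$$
The constant comes from $I_{1,1}$ and the empty word, and depends on neither $z$ nor $s_j$. This proves the convergence assertion. Separating the first letter of $g$, we also get
$$
\Lambda_j(h_az;x)=\eta_j(x)+(a+x)^{-\nu_j}\Lambda_j(z;h_ax)\,\rho_j(h_a). \tag{2.7}
$$

*Step 2: the recursion.* Put $\Lambda_0=1$. Consider words $v=j_1\dots j_k$ in the letters $0,1,\dots,n$ in which no non-zero letter is repeated. Let $A(v)$ be the set of non-zero letters, let $\bar v$ be the reversed word, and put
$$
S_v=2k+\sum_{j\in A(v)}\nu_j .
$$
For a segment $I\subset[0,1]$ define
$$
F_v^I(x)=\int\limits_{\substack{z_1>\dots>z_k\\ z_l\in I}}\ \bigotimes_{l=1}^k\frac{\Lambda_{j_l}(z_l;x)\,dz_l}{(1+xz_l)^2}\ \in\ \mathcal B\otimes V_{A(v)}^*.
$$
Tensor factors are always arranged by increasing letters. By (2.6), it suffices to prove that all $F_v^I$ are admissible when $I$ has rational ends.

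The map $z\mapsto h_az$ reverses order. It pulls the measure $(1+xz)^{-2}dz$ back to
$$
(a+x+z)^{-2}dz=(a+x)^{-2}(1+z\,h_ax)^{-2}dz.
$$
Hence (2.7) yields
$$
F_v^{h_aI}(x)=\sum_{B\subset A(v)}\Big(\bigotimes_{j\in B}\eta_j(x)\Big)\otimes(a+x)^{-S_{v_B}}\,F^I_{\overline{v_B}}(h_ax)\,\rho_{A(v)\setminus B}(h_a), \tag{2.8}
$$
where $v_B$ is obtained from $v$ by replacing the letters of $B$ with $0$. Grouping the $z_l$ by their first partial quotients gives
$$
F_v^{[0,1/b]}=\sum_{v=v_1\cdots v_r}\ \sum_{b\le a_1<\dots<a_r}F_{v_1}^{h_{a_1}[0,1]}\otimes\dots\otimes F_{v_r}^{h_{a_r}[0,1]}, \tag{2.9}
$$
the outer sum being over decompositions into non-empty words.

*Step 3: the segment $[0,1]$.* Write $F_v=F_v^{[0,1]}$. We use induction on the length of $v$ and, for fixed length, on $|A(v)|$. If $A(v)$ is empty, $F_v$ does not depend on the $s_j$.

Otherwise insert (2.8) in (2.9) with $b=1$. The term with $r=1$ and $B=\emptyset$ is $\mathcal LF_{\bar v}$, where $\mathcal L=\mathcal L_{S_v,A(v)}$. So
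$$
F_v=\mathcal LF_{\bar v}+N_v. \tag{2.10}
$$
The coordinates of $N_v$ are finite combinations of sums (2.2), with coefficients polynomial in $x$. In these sums the $\phi_k$ are coordinates of functions $F_{v'}$ already known to be admissible.

We must check that we are not restricting (2.2) to one of its polar hyperplanes. If some non-zero letter remains in the blocks $k,\dots,r$, then $S_k+\dots+S_r$ is some $s_A$ plus an integer, and is not constant. If none remains, then $\theta_k=\dots=\theta_r=1$ and $S_k+\dots+S_r\ge2(r-k+1)$, which is outside the range (2.3). Therefore $N_v$ is admissible.

The word $\bar v$ satisfies (2.10) with the same operator. Consequently
$$
F_v=(1-\mathcal L^2)^{-1}(N_v+\mathcal LN_{\bar v}),
$$
and this is admissible by Lemma 2.5.

*Step 4: other segments.* Call $I$ *good* if all $F_v^I$ are admissible. By (2.8), $h_aI$ is good whenever $I$ is. If $I'$ adjoins $I$ on the right, Chen's formula reads
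$$
F_v^{I\cup I'}=\sum_{v=v'v''}F_{v'}^{I'}\otimes F_{v''}^I,\qquad F_\emptyset=1.
$$
By induction on the length, if two of $I$, $I'$, $I\cup I'$ are good, so is the third. In particular, all $[1/a,1]$ are good.

A rational $y\in(0,1]$ equals $h_ay'$, where $y'$ is zero or has smaller denominator. If $[0,y']$ is good, then so are $[y,1/a]=h_a[0,y']$, $[y,1]$ and $[0,y]$. Thus all rational segments are good. ∎

**2.7. Remark.** The formal identity (0.1) allows arbitrary $GL^+(2,\mathbf Q)$-modules, but an analytic statement cannot. Twisting the module by a character $\chi\circ\det$ preserves modularity and divides $L_{\mu,d}$ by $\chi(d)$. The values of $\chi$ at primes are arbitrary, so the series can be made to diverge everywhere.

## 3. The Lévy functions of cusp forms

From now on the group is $SL(2,\mathbf Z)$, and $\Gamma(\cdot)$ is Euler's function.

**3.1. Two components.** Let $f=\sum a_le(lz)$ be a non-zero cusp form of weight $w+2\ge12$. Its pseudo-measure takes values in the dual of the space of forms $P(X,Y)$ of degree $w$:
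$$
\mu_f(\alpha,\beta)(P)=\int_\alpha^\beta f(z)P(z,1)\,dz.
$$
As in [MaMar2], sec. 2.6, the action is dual to $P\mapsto(\det g)^{-w}P\circ g$. Hence
$$
C_{\mu_f}(c,d)(P)=\int_\infty^{c/d}f(z)\,P(dz-c,1)\,dz.
$$
Introduce the Eichler integral
$$
E(z)=\int_\infty^zf(\tau)(\tau-z)^w\,d\tau=\sum_{l\ge1}b_l\,e(lz),\qquad b_l=\kappa\,a_l\,l^{-w-1},
$$
where $\kappa\ne0$ depends only on $w$. Hecke's bound gives $b_l\ll l^{-5}$, so $E$ is of class $C^2$ up to the real line.

Substituting a matrix of $SL(2,\mathbf Z)$ with first column $(c,d)^\top$ in the second integral below, we find
$$
C_{\mu_f}(c,d)(X^w)=d^wE(c/d),\qquad C_{\mu_f}(c,d)(Y^w)=-d^wE(-\bar c/d). \tag{3.1}
$$
Denote the values of $L_{\mu_f,d}$ on $X^w$ and $Y^w$ by $L_d^{\rm top}$ and $L_d^{\rm bot}$.

**3.2. Test functions.** Let $\mathcal P$ be the space of absolutely continuous functions on $\mathbf R/\mathbf Z$ whose derivative has bounded variation, with norm $\|\psi\|=\sup|\psi|+\operatorname{Var}\psi'$. Then $\hat\psi(m)\ll\|\psi\|m^{-2}$ for $m\ne0$. We identify functions on $[0,1/2]$ with even functions on $\mathbf R/\mathbf Z$.

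By 1.3, the mean of an even $\psi\in\mathcal P$ over $I_{c,d}$ is $\psi(\bar c/d)+O(\|\psi\|d^{-2})$. So (3.1) gives
$$
\int_0^{1/2}\psi L_d^{\rm top}\,dz=d^w\Big({\sum_c}^*E(c/d)\,\psi(\bar c/d)+O(\|\psi\|/d)\Big), \tag{3.2}
$$
$$
\int_0^{1/2}\psi L_d^{\rm bot}\,dz=-d^w\Big({\sum_c}^*E(c/d)\,\psi(c/d)+O(\|\psi\|/d)\Big). \tag{3.3}
$$
We will use the bottom component to separate test functions, and the top component to detect Maass forms.

**3.3. Lemma.** *If an even $\psi\in\mathcal P$ satisfies $\int_0^{1/2}\psi L_d^{\rm bot}\,dz=0$ for all $d\ge1$, then $\psi=0$.*

**Proof.** The function $\Psi(x)=(E(x)+E(-x))\psi(x)$ is even and lies in $\mathcal P$. Put
$$
\Sigma_N=\sum_{c=1}^N\Psi(c/N)=N\sum_{k\in\mathbf Z}\hat\Psi(kN).
$$
By (3.3), the sum of $\Psi$ over the reduced fractions with denominator $d$ is $O(1/d)$.

Fix $N$, and let $q\to\infty$ through primes. The fractions counted in $\Sigma_{Nq}$ but not in $\Sigma_N$ have denominators $dq$ with $d\mid N$. Hence $\Sigma_{Nq}\to\Sigma_N$. On the other hand, $\Sigma_{Nq}=Nq\,\hat\Psi(0)+O(1/q)$. It follows that $\hat\Psi(0)=0$ and $\Sigma_N=0$.

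Thus $\sum_{k\ge1}\hat\Psi(kN)=0$ for all $N$. Möbius inversion, justified by $\hat\Psi(m)\ll m^{-2}$, gives $\Psi=0$.

If $\psi\neq0$, then $E(x)=-E(-x)$ on some interval. The function $-E(-z)$ then continues $E$ holomorphically across that interval. The same is true of $f$, which is a multiple of $E^{(w+1)}$. But $f(x+iy)\to0$ as $y\to0$ for every rational $x$. This forces $f=0$, a contradiction. ∎

**3.4. Maass forms.** Let $u$ run over an orthonormal basis of Hecke–Maass cusp forms,
$$
u(z)=\rho_u\sum_{m\ne0}\lambda_u(m)\sqrt y\,K_{it_u}(2\pi|m|y)\,e(mx),\qquad t_u>0 .
$$
The $\lambda_u(m)$ are real, $\lambda_u(1)=1$, and $\lambda_u(-m)=\pm\lambda_u(m)$ according as $u$ is even or odd. With $\tau$ the divisor function, [KiSa] gives
$$
|\lambda_u(m)|\le\tau(|m|)\,|m|^{7/64}. \tag{3.4}
$$
Put $\omega_u=|\rho_u|^2/\cosh\pi t_u$. For $\psi\in\mathcal P$ and real $t\neq0$ define
$$
\mathcal D_\psi(s)=\sum_{d\ge1}d^{-2s}{\sum_c}^*E(c/d)\,\psi(\bar c/d),
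$$
$$
r_t(\psi)=\sum_{t_u=|t|}\omega_u\Big(\sum_{l\ge1}b_l\lambda_u(l)\,l^{-it}\Big)\Big(\sum_{m\ne0}\hat\psi(m)\lambda_u(m)\,|m|^{-it}\Big). \tag{3.5}
$$
The next proof uses Selberg's method for Kloosterman zeta functions ([Se], [GoSa]). We give the details because we need uniformity in $\psi$.

**3.5. Proposition.** *The series $\mathcal D_\psi$ extends holomorphically to $\operatorname{Re}s>1/2$, where it is locally uniformly $O(\|\psi\|)$. For real $t\ne0$ and $\varepsilon\to0^+$, the quantity $\varepsilon\,\mathcal D_\psi(\frac12+it+\varepsilon)$ is $O_t(\|\psi\|)$ and tends to $\kappa(t)\,r_t(\psi)$, where $\kappa(t)\ne0$ depends only on $t$.*

**Proof.** *Step 1: Poincaré series.* Sum over $PSL(2,\mathbf Z)$ modulo translations on the left:
$$
U(z,s)=\sum_\gamma(\operatorname{Im}\gamma z)^sE(\gamma z),\qquad
Q(z,s)=\sum_\gamma(\operatorname{Im}\gamma z)^{s+1}(\partial_yE)(\gamma z).
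$$
By comparison with the Eisenstein series, these are bounded functions of $z$ for $\operatorname{Re}s>1$ and $\operatorname{Re}s>0$ respectively. Unfolding shows that they are orthogonal to constants. With $\Delta=-y^2(\partial_x^2+\partial_y^2)$, harmonicity of $E$ gives
$$
U=-2s\,(\Delta-s(1-s))^{-1}Q .
$$
On the orthogonal complement of the constants, the spectrum of $\Delta$ lies in $[1/4,\infty)$. So $U$ continues holomorphically to $\operatorname{Re}s>1/2$ with values in $L^2$.

Put $s_0=\frac12+it$ and $s=s_0+\varepsilon$, so that $s(1-s)=\frac14+t^2-\varepsilon^2-2i\varepsilon t$. By the spectral theorem, $\varepsilon(\Delta-s(1-s))^{-1}$ is bounded and tends strongly to $(2it)^{-1}$ times the projection on the eigenspace of $\frac14+t^2$. Hence, in $L^2$,
$$
\varepsilon\,U(\cdot,s_0+\varepsilon)\longrightarrow-\frac{s_0}{it}\sum_{t_u=|t|}\langle Q(\cdot,s_0),u\rangle\,u. \tag{3.6}
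$$
Unfolding gives
$$
\langle Q(\cdot,s_0),u\rangle=-(2\pi)^{-it}\,\bar\rho_u\sum_{l\ge1}b_l\lambda_u(l)\,l^{-it}\int_0^\infty y^{it}e^{-y}K_{it}(y)\,dy. \tag{3.7}
$$
The integral equals $\sqrt\pi\,2^{-1-it}\,\Gamma(1+2it)/\Gamma(\frac32+it)$, which is non-zero.

*Step 2: Fourier coefficients.* For $\varphi\in C_c^\infty(0,\infty)$ and $m\ne0$ put
$$
\mathcal T_mU=\int_0^\infty\!\!\int_0^1U(x+iy)\,e(-mx)\,\varphi(|m|y)\,dx\,\frac{dy}y,\qquad
\Omega(s)=\int_0^\infty\varphi(y)\sqrt y\,K_{s-1/2}(2\pi y)\,\frac{dy}y .
$$
An orbit has $O(1+1/y_0)$ points in the region $0\le x\le1$, $y\ge y_0$ ([Iw], Lemma 2.10). So Cauchy's inequality gives $\mathcal T_mU\ll\|U\|_2$, uniformly in $m$. Also
$$
\mathcal T_mu=\rho_u\lambda_u(m)\,|m|^{-1/2}\,\Omega(s_0)\qquad(t_u=|t|). \tag{3.8}
$$
For $\operatorname{Re}s>1$, the non-identity cosets contribute to the $m$-th Fourier coefficient of $U$ the sum
$$
\sum_{d\ge1}d^{-2s}{\sum_c}^*e(m\bar c/d)\int_{\mathbf R}\frac{y^s}{|z|^{2s}}\,E\Big(\frac cd-\frac1{d^2z}\Big)\,e(-mx)\,dx .
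$$
Since $E$ is bounded and Lipschitz, its value here is $E(c/d)+O((d^2|z|)^{-3/4})$. The error contributes $O(y^{1/4-\operatorname{Re}s})$ and is holomorphic for $\operatorname{Re}s>1/4$. Write $\mathcal D_m$ for $\mathcal D_\psi$ with $\psi(x)=e(mx)$. We obtain
$$
\mathcal T_mU(\cdot,s)=\frac{2\pi^s}{\Gamma(s)}\,|m|^{s-1}\,\Omega(s)\,\mathcal D_m(s)+O\big(|m|^{\operatorname{Re}s-1/4}\big). \tag{3.9}
$$
The remainder includes the identity coset. It is holomorphic for $\operatorname{Re}s>1/4$, with a locally uniform bound.

*Step 3: summation over $m$.* Near any given point we may choose $\varphi$ with $\Omega\ne0$. Then (3.9) continues $\mathcal D_m$ to $\operatorname{Re}s>1/2$, with
$$
\mathcal D_m(s)\ll|m|^{1/2}\|U(\cdot,s)\|_2+|m|^{3/4}.
$$
This holds locally uniformly, and also as $s\to s_0$. By (3.6)–(3.9), $\varepsilon\mathcal D_m(s_0+\varepsilon)$ has the asserted limit. Since $\sum|\hat\psi(m)||m|^{3/4}\ll\|\psi\|$, we may sum over $m\ne0$ by dominated convergence.

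Finally, the evaluation of Ramanujan sums gives
$$
\mathcal D_0(s)=\zeta(2s)^{-1}\sum_{l\ge1}b_l\sum_{k\mid l}k^{1-2s},
$$
which is regular for $\operatorname{Re}s\ge1/2$. ∎

**3.6. Lemma.** *If $\psi\in\mathcal P$ and $r_t(\psi)=0$ for all but finitely many real $t$, then $b_l\hat\psi(l)=0$ for every $l\ge1$.*

**Proof.** Let $h$ be even and entire, with Gaussian decay in horizontal strips. For $l\ge1$ and $m\ne0$, Kuznetsov's formula ([Iw], ch. 9) reads
$$
\begin{aligned}
&\sum_u\omega_u\lambda_u(l)\lambda_u(m)h(t_u)+c_1\int_{\mathbf R}\frac{\tau_t(l)\tau_t(m)}{|\zeta(1+2it)|^2}\,h(t)\,dt\\
&\qquad=c_2\,\delta_{l,m}\int_{\mathbf R}t\tanh(\pi t)\,h(t)\,dt+c_3\sum_{d\ge1}\frac{S(l,m;d)}d\int_{\mathbf R}\mathcal J_{2it}\Big(\frac{4\pi\sqrt{|lm|}}d\Big)\frac{t\,h(t)}{\cosh\pi t}\,dt .
\end{aligned}
$$
Here $\tau_t(m)=\sum_{ab=|m|}(a/b)^{it}$, and $S(l,m;d)$ is the Kloosterman sum. The symbol $\mathcal J$ stands for the Bessel function $J$ if $m>0$ and $I$ if $m<0$. The constants are absolute, and $c_2>0$.

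Fix $l$, $m$ and $\xi>0$. Take $h(t)=\cos(t\log\xi)\,e^{-t^2/T^2}$ and let $T\to\infty$. The integral on the left is $O(T^{1+\varepsilon})$.

In the last integral, move the contour to $\operatorname{Im}t=-1/3$. There $\mathcal J_{2it}(x)\ll x^{2/3}/|\Gamma(1+2it)|$ for bounded $x$. By Stirling's formula the integral is $O(d^{-2/3}T^{5/6})$. By Weil's bound the sum over $d$ is then $O(T^{5/6})$.

The Riemann–Lebesgue lemma, applied to the diagonal term, now gives
$$
T^{-2}\sum_u\omega_u\lambda_u(l)\lambda_u(m)\cos(t_u\log\xi)\,e^{-t_u^2/T^2}\longrightarrow c_2\,\delta_{l,m}\,\delta_{\xi,1}. \tag{3.10}
$$

For $l_0\ge1$, expand
$$
\frac1{2T^2}\sum_{t\ne0}e^{-t^2/T^2}\,l_0^{2it}\,r_t(\psi)
$$
by (3.5), and apply (3.10) with $\xi=l|m|/l_0^2$. Termwise passage to the limit is justified by (3.4) and the case $l=m=\xi=1$ of (3.10). The limit is $c_2b_{l_0}\hat\psi(l_0)$. By hypothesis it is zero. ∎

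## 4. Maass poles and the uniqueness of the Hecke identity

**4.1. Theorem.** *Let $f_1,\dots,f_n$ be non-zero cusp forms for $SL(2,\mathbf Z)$ of weights $w_j+2$. Let $M=\sum_\sigma c_\sigma LM_\sigma$, $c_\sigma\in\mathbf C$, be formed from their pseudo-measures.*

*(a) If the $c_\sigma$ are not all equal, then for some $j$ infinitely many of the hyperplanes*
$$
s_j=w_j+1\pm2it_u \tag{4.1}
$$
*are polar for $M$.*

*(b) For $M=LM$ and $n\ge2$, this holds for every $j$.*

**Proof.** Let $\Xi$ be the function on $[0,1/2]^n$ equal to $c_\sigma$ on the simplex of $\sigma$. Fix $j$, and suppose that only finitely many hyperplanes (4.1) are polar. We will show that $\Xi$ does not depend on $z_j$. This implies both statements.

*Step 1: test functions.* If $\phi_k$, $k\ne j$, have bounded variation on $[0,1/2]$, the function
$$
z_j\longmapsto\int\Xi(z)\prod_{k\ne j}\phi_k(z_k)\,dz_k \tag{4.2}
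$$
is a linear combination of products of iterated integrals over $[0,z_j]$ and $[z_j,1/2]$. So it belongs to $\mathcal P$, with norm $\ll\prod_k(\sup|\phi_k|+\operatorname{Var}\phi_k)$. The same holds with any other index in place of $j$.

For $\mathbf d=(d_k)_{k\ne j}$, let $\psi_{\mathbf d}$ be (4.2) with $\phi_k$ equal to the step function $L^{\rm bot}_{d_k}$ of $f_k$. Its norm grows at most polynomially in $\mathbf d$.

*Step 2: residues.* Take the top component of $M$ in the $j$-th factor and the bottom component in the others. By (3.2), it equals
$$
\sum_{\mathbf d}\mathcal D_{\psi_{\mathbf d}}\Big(\frac{s_j-w_j}2\Big)\prod_{k\ne j}d_k^{-s_k},
$$
with $\mathcal D$ formed from $f_j$, plus a function holomorphic when $\operatorname{Re}s_j>w_j$ and the other $\operatorname{Re}s_k$ are large.

By Proposition 3.5, this expression remains valid for $\operatorname{Re}s_j>w_j+1$. If we put $s_j=w_j+1+2it+2\varepsilon$ and multiply by $\varepsilon$, it tends to
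$$
\kappa(t)\sum_{\mathbf d}r_t(\psi_{\mathbf d})\prod_{k\ne j}d_k^{-s_k}. \tag{4.3}
$$
If the hyperplane $s_j=w_j+1+2it$ is not polar, (4.3) vanishes identically, and so $r_t(\psi_{\mathbf d})=0$ for all $\mathbf d$.

Choose $l$ for which the $l$-th Fourier coefficient of $f_j$ is non-zero. Lemma 3.6 gives
$$
\int\Xi(z)\cos(2\pi lz_j)\prod_{k\ne j}L^{\rm bot}_{d_k}(z_k)\,dz_1\cdots dz_n=0\qquad\text{for all }\mathbf d .
$$

*Step 3: separation.* Apply Lemma 3.3 to the variables $z_k$, $k\ne j$, one at a time. Each application allows us to replace $L^{\rm bot}_{d_k}$ by an arbitrary step function. We conclude that
$$
\int_0^{1/2}\Xi(z)\cos(2\pi lz_j)\,dz_j=0
$$
for almost all values of the other variables.

Fix their relative order, and let $\delta_k$ be the jump of $\Xi$ as $z_j$ crosses $z_k$. The last integral is $-(2\pi l)^{-1}\sum_{k\ne j}\delta_k\sin(2\pi lz_k)$. It vanishes on an open set, so all $\delta_k$ are zero. ∎

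**4.2. Corollary.** *(a) The $n!$ series $LM_\sigma$ of Theorem 4.1 are linearly independent over $\mathbf C$.*

*(b) Suppose that $M$, multiplied by finitely many factors $\zeta(s_A+m)$, becomes a polynomial in functions $\zeta(s_A+m)$ and $L(f,s_A+m)$, where $m\in\mathbf Z$ and the $f$ are cusp forms. Then all $c_\sigma$ are equal. Conversely, if they are equal, (1.2) is such an expression.*

**Proof.** (a) If $M=0$, the $c_\sigma$ have a common value $c$ by Theorem 4.1. Then $M$ is $c$ times a tensor product of transforms of depth one. These are non-zero by Lemma 3.3 with $\psi=1$, so $c=0$.

(b) Such a polynomial has poles only on hyperplanes $s_A\in\mathbf Z$. Since $\zeta$ has no non-real zero with integral real part, the factors $\zeta(s_A+m)$ cannot cancel a pole along (4.1). ∎

Any multilinear relation with scalar coefficients between products of these tensor-valued transforms becomes, after expansion by the shuffle formula, a linear relation between the $LM_\sigma$. By (a), it is therefore a consequence of the shuffle relations.

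We now show that each non-real zero of the Selberg zeta function is needed in Theorem 2.2. Write $\bar\mu_f$ for the complex conjugate pseudo-measure, $\bar\mu_f(\alpha,\beta)(P)=\overline{\mu_f(\alpha,\beta)(\bar P)}$.

**4.3. Proposition.** *Let $f$ be a normalized cuspidal Hecke eigenform of weight $w+2$.*

*(a) The depth one transform of $\mu_f$ has a pole at $w+\varrho$ for every non-trivial zero $\varrho$ of $\zeta$.*

*(b) For every even Maass cusp form $u$, the hyperplanes $s_1=w+1\pm2it_u$ are polar for the depth two transform of $(\mu_f,\mu_f)$.*

*(c) For every Maass cusp form $u$, even or odd, the depth one transform of $J=(1+\mu_f)\otimes(1+\bar\mu_f)$ has poles at $2w+1\pm2it_u$.*

**Proof.** By (3.4) and Deligne's bound $|a_l|\le\tau(l)\,l^{(w+1)/2}$,
$$
\sum_{l\ge2}\Big|\frac{b_l}{\kappa}\,\lambda_u(l)\Big|\le\sum_{l\ge2}\tau(l)^2\,l^{7/64-11/2}<\zeta(3)-1<0.21. \tag{4.4}
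$$
The same estimate without $\lambda_u(l)$ shows that $E(0)\ne0$.

(a) By (0.1), the top component is $E(0)L(f,s)/(\zeta(s)\zeta(s-w))$. The Euler product of $L(f,s)$ converges absolutely at $w+\varrho$, so the numerator does not vanish there.

(b) In (4.3) take $j=1$ and $d_2=1$. The test function is $-2E(0)z_1$ on $[0,1/2]$. For $m\ne0$, its Fourier coefficients vanish when $m$ is even and are a fixed non-zero multiple of $m^{-2}$ when $m$ is odd. Only even forms contribute to (3.5), and
$$
\sum_{m\ge3\text{ odd}}\frac{|\lambda_u(m)|}{m^2}\le\Big(\sum_{m\ge1\text{ odd}}m^{-121/64}\Big)^2-1<1.3^2-1<0.7 .
$$
Up to a common non-zero constant, each term of (3.5) is thus $\omega_u$ times two numbers with arguments in $(-\pi/4,\pi/4)$. All terms have positive real part. Hence $r_{\pm t_u}\ne0$, whatever the multiplicity of the eigenvalue.

(c) By (3.1), the component on $X^w\otimes Y^w$ is $-\mathcal D_\psi(s/2-w)$, where $\psi(x)=\overline{E(-x)}=\sum\bar b_me(mx)$. By (4.4), each term of (3.5) has positive real part. Proposition 3.5 gives the poles. ∎

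Finally, we show that sums of any number of variables are needed.

**4.4. Proposition.** *Let $n\ge2$, $R=\mathbf C$ and $J_1=\dots=J_n=1$. Then the hyperplane $s_1+\dots+s_n=n$ is polar for $LM$.*

The same series arises from the commutative pseudo-measure $\mu(\alpha,\beta)=\nu(\beta)-\nu(\alpha)$, where $\nu(c/d)=(ce_1+de_2)^2\in\operatorname{Sym}^2\mathbf C^2$ for coprime $c,d$. Indeed, in that case $C_\mu(c,d)=e_2^2-e_1^2$ is constant.

**Proof.** In 2.6 we may take $\rho_j$ trivial, $\eta_j=1+x$ and $\nu_j=s_j-2$. Let $v=12\dots n$, so that $S_v=s_1+\dots+s_n$. We take residues at generic points of the hyperplane $S_v=n$.

Terms that omit a variable have no residue there. By (2.3), neither do the terms of $N_v$ with $r<n$. By repeated use of (2.5), the remaining term of $N_v$ has the residue
$$
\mathbf r=\prod_{j=1}^nF_j(0)\ \prod_{k=1}^{n-1}\big(s_{k+1}+\dots+s_n-(n-k)\big)^{-1}.
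$$
It depends on neither $x$ nor the lower limit $b$ in (2.9). It is non-zero, since $F_j(0)=\sum_gd_g^{-s_j}$. For the word $\bar v$ the residue is $\epsilon\mathbf r$, where $\epsilon=(-1)^{n-1}$.

By (2.10),
$$
F_v+\epsilon F_{\bar v}=(1-\epsilon\mathcal L_{S_v})^{-1}(N_v+\epsilon N_{\bar v}).
$$
The operator $1-\epsilon\mathcal L_S$ is invertible for real $S>2$, because the Selberg product converges at $S/2$. For $n=S=2$ it is invertible as well, because by the Gauss–Kuzmin theorem $-1$ is not an eigenvalue of $\mathcal L_2$.

Now use (2.9) with $b=2$. The value at $x=0$ of $F_v^{[0,1/2]}+\epsilon F_{\bar v}^{[0,1/2]}$ has the residue
$$
2\mathbf r\Big(1+\epsilon\sum_{a\ge2}a^{-n}\big((1-\epsilon\mathcal L_n)^{-1}1\big)(1/a)\Big)
=2\mathbf r\lim_{S\to n^+}\Big(1+\sum_{g:\ a_1\ge2}\epsilon^{|g|}d_g^{-S}\Big).
$$
For $\epsilon=1$ the limit is positive. For $\epsilon=-1$, the two continued fraction expansions of each rational number in $(0,1/2)$ cancel. Only $g=h_2$ remains, and the limit is $1-2^{-n}$.

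So the hyperplane is polar for at least one of the two words. Their transforms differ by a permutation of the variables, which preserves the hyperplane. By (2.6), it is polar for $LM$. ∎
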